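\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cm}{\mathcal{C}(M)}
\newcommand{\zn}{\mathcal{Z}_n(M;\bF;\bbz_2)}
\newcommand{\tx}{\tilde{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ind}{\operatorname{Ind}}

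\title{\textbf{A heat flow comparison of the Almgren-Pitts\\ and the Allen-Cahn widths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dey \cite{Dey} proved that the limits of the Allen-Cahn widths of a closed Riemannian manifold are bounded above by the Almgren-Pitts widths. We give a short, self-contained proof of this theorem. The sweepout by functions is given by one formula: run the heat equation for a short time from the function which equals $\pm1$ on the two sides of each cycle, and compose the result with a fixed function of one variable. Its energy is estimated using the maximum principle and the lower semicontinuity of the total variation. No discretization, interpolation or gluing is needed.
\end{abstract}

\section{Introduction}

There are two well developed min-max constructions of minimal hypersurfaces in a closed Riemannian manifold. The older one, due to Almgren \cite{Alm}, Pitts \cite{Pitts} and Schoen-Simon \cite{SS}, works with the area functional on the space of cycles. Its min-max values include the volume spectrum $\{\omega_p\}_{p=1}^\infty$, which is central to the work of Marques-Neves \cite{MN17} and Song \cite{Song} on Yau's conjecture. The second construction was introduced by Guaraco \cite{Gua} and extended to several parameters by Gaspar-Guaraco \cite{GG}. It works with the Allen-Cahn energy
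\[
E_\ve(u)=\int_M \frac{\ve}{2}|\nabla u|^2+\frac{W(u)}{\ve},
\]
where $W$ is a double well potential, and then lets $\ve\to0$. The analogue of the volume spectrum is the phase transition spectrum $\{c_\ve(p)\}_{p=1}^\infty$.

Dey \cite{Dey} completed the proof that the two constructions have the same widths. This allows results to be carried from one theory to the other. For instance, it is an essential step in the computation of the volume spectrum of the round two-sphere by Chodosh and Mantoulidis \cite{CM}. The purpose of this article is to give a simpler proof of Dey's theorem.

We first describe the setting; the remaining definitions are in Section 2. Let $(M^{n+1},g)$ be a closed, connected Riemannian manifold, $n\geq1$. Let $X$ be a finite cubical complex and $\pi:\tx\to X$ a double cover with deck transformation $T$. The cover determines a homotopy class $\Pi$ of maps $X\to\zn$, namely those which pull back the double cover of the space of cycles to $\pi$. It also determines the class $\tilde\Pi$ of continuous maps $h:\tx\to H^1(M)\setminus\{0\}$ with $h\circ T=-h$. The widths of these classes are denoted by $\bL_{AP}(\Pi)$ and $\bL_\ve(\tilde\Pi)$, and $2\sigma$ is the energy of the one dimensional transition. One half of the comparison is due to Guaraco and Gaspar-Guaraco.

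\begin{thm}[\cite{Gua,GG}]\label{thm GG}
For every double cover as above and every $p\in\bbn$,
\[
\bL_{AP}(\Pi)\leq\frac1{2\sigma}\liminf_{\ve\to0^+}\bL_\ve(\tilde\Pi),\qquad
\omega_p\leq\frac1{2\sigma}\liminf_{\ve\to0^+}c_\ve(p).
\]
\end{thm}

The other half is the main theorem of \cite{Dey}, and it is the statement proved here.

\begin{thm}[{\cite[Theorem 1.2]{Dey}}]\label{thm main}
For every double cover as above,
\begin{equation}\label{width ineq}
\frac1{2\sigma}\limsup_{\ve\to0^+}\bL_\ve(\tilde\Pi)\leq\bL_{AP}(\Pi).
\end{equation}
Consequently, for every $p\in\bbn$,
\begin{equation}\label{spec ineq}
\frac1{2\sigma}\limsup_{\ve\to0^+}c_\ve(p)\leq\omega_p.
\end{equation}
\end{thm}

Together, the two theorems show that $\bL_\ve(\tilde\Pi)\to2\sigma\bL_{AP}(\Pi)$ and $c_\ve(p)\to2\sigma\omega_p$. We do not use Theorem \ref{thm GG}, and we do not revisit the comparison of the critical sets which Dey deduces from these equalities.

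To prove \eqref{width ineq} one must turn a family of Caccioppoli sets into a family of functions. For a single set this is the construction of Modica and Mortola \cite{MM,Mod}: approximate the set by a smooth one, and compose its signed distance function with the one dimensional profile. The difficulty is to do this continuously in the parameter. Dey passes to a mass continuous family and smooths it at the vertices of a fine subdivision of $\tx$. In a first induction over the skeleta he cuts and pastes these sets along geodesic spheres. He then estimates the level sets of the resulting distance functions, and in a second induction he glues the associated functions over the cells. The recent half-volume version of the theorem by Talipov \cite{Tal} and the equivariant version by Caju, Gaspar and Marx-Kuo \cite{CGM} follow the same strategy.

We instead replace the signed distance by a function which depends continuously on the set from the start. Let $N:\bbr\to(-1,1)$ be the Gaussian error function \eqref{def N}. For a Caccioppoli set $\Om$ we put
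\[
z=N^{-1}\big(e^{t\Delta}(\chi_\Om-\chi_{M\setminus\Om})\big),\qquad t\approx\ve^2/2.
\]
For a Euclidean half-space and $t=\ve^2/2$, the function $\ve z$ is exactly the signed distance. For an arbitrary $\Om$, two properties of the distance survive with sharp constants. First, $|\nabla z|\leq1/\ve$. Second, $\ve^{-1}\int_M\rho(z)\leq(1+o(1))P(\Om)$ for one particular positive function $\rho$ of integral one, where $P$ is the perimeter. The energy of a profile composed with $z$ is controlled by a similar integral, with the energy density $e$ of the profile in place of $\rho$. To pass from $\rho$ to $e$, we write $e=A\rho-(A\rho-e)$ with $A\rho\geq e$. The first term is bounded above by the second property, and the subtracted term is bounded below by the lower semicontinuity of the total variation. The constant $A$ cancels in the limit.

The two heat flow estimates are known, and we include their short proofs. The gradient estimate is due to Bakry and Ledoux \cite{BL}, \cite[Proposition 8.6.1]{BGL}; a maximum principle proof of the kind given below appears in Bamler \cite[Section 4]{Bam}. The integral estimate is Ledoux's argument for Buser's inequality \cite{Led}, with the sharp constant as in De Ponti-Mondino \cite{DM}. Writing a phase field as the profile of a function with bounded gradient is familiar from Ilmanen \cite{Ilm}. Our use of lower semicontinuity is a variant of the Modica-Mortola lower bound, in the spirit of Luckhaus-Modica \cite{LM}. What appears to be new is that these tools combine to give a recovery sequence which is continuous and odd in the set, and uniform over sweepouts (Proposition \ref{pro recovery}).

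\section{Notations and Preliminaries}

\subsection{Notations}
Integrals over subsets of $M$ are taken with respect to the Riemannian volume.

\medskip
\begin{tabular}{ll}
$\cm$ & the Caccioppoli sets in $M$, modulo sets of volume zero\\
$P(\Om)$ & the perimeter of $\Om\in\cm$\\
$\vp_\Om$ & the function $\chi_\Om-\chi_{M\setminus\Om}=2\chi_\Om-1$\\
$e^{t\Delta}$ & the heat semigroup of $(M,g)$\\
$\ka$ & a fixed constant $\ka\geq0$ such that $\Ric\geq-\ka g$
\end{tabular}
\medskip

We will use the perimeter only through its definition,
\begin{equation}\label{def per}
P(\Om)=\sup\Big\{\int_\Om\dv Y:\ Y\text{ is a smooth vector field on }M,\ |Y|\leq1\Big\}.
\end{equation}

\subsection{Almgren-Pitts min-max theory}
We follow \cite{MN16,MN21}. The mod $2$ flat chains of top dimension and finite boundary mass are identified with $\cm$. Their boundaries form the space $\mathcal Z_n(M;\bbz_2)$, and the mass of a boundary is $\bM(\partial\Om)=P(\Om)$. We write $\zn$ for this space with the $\bF$ metric, which is the sum of the flat distance and the distance between the associated varifolds. The $\bF$ metric on $\cm$ is the sum of $\vol(\Om\triangle\Om')$ and the distance between the boundary varifolds. Testing these varifolds against the constants $\pm1$ gives
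\begin{equation}\label{F metric}
\vol(\Om\triangle\Om')+|P(\Om)-P(\Om')|\leq\bF(\Om,\Om').
\end{equation}
This is the only property of the $\bF$ metric that we need.

The boundary map $\partial:\cm\to\zn$ is a double cover with deck transformation $\Om\mapsto M\setminus\Om$. By definition, a continuous map $\Phi:X\to\zn$ belongs to $\Pi$ if the pull-back of this cover by $\Phi$ is isomorphic to $\pi$. In other words, there is an $\bF$-continuous map $\tilde\Phi:\tx\to\cm$ such that
\begin{equation}\label{lift}
\partial\tilde\Phi(x)=\Phi(\pi(x)),\qquad\tilde\Phi(T(x))=M\setminus\tilde\Phi(x)\qquad\forall x\in\tx.
\end{equation}
The \textit{Almgren-Pitts width} of $\Pi$ is
\[
\bL_{AP}(\Pi)=\inf_{\Phi\in\Pi}\sup_{x\in X}\bM(\Phi(x)).
\]

For a compact free $\bbz_2$-space $S$, let $\lambda_S\in H^1(S/\bbz_2;\bbz_2)$ be the class of the cover $S\to S/\bbz_2$ in Alexander-Spanier cohomology. One writes $\Ind_{\bbz_2}(S)\geq p+1$ if $\lambda_S^p\neq0$. The maps in $\Pi$ are $p$-sweepouts precisely when $\Ind_{\bbz_2}(\tx)\geq p+1$. Thus the \textit{volume spectrum} is
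\begin{equation}\label{def omega}
\omega_p=\inf\big\{\bL_{AP}(\Pi):\ \Ind_{\bbz_2}(\tx)\geq p+1\big\},
\end{equation}
where the infimum runs over double covers of finite cubical complexes. This is the description of $\omega_p$ used in \cite{Dey}. It is standard that flat continuous sweepouts with no concentration of mass give the same numbers; see \cite[Section 3]{MN17} and \cite[Section 2.2]{CM}.

\subsection{Allen-Cahn min-max theory}
The potential $W:\bbr\to[0,\infty)$ is smooth and even, positive on $(-1,1)$, and zero at $\pm1$. These conditions hold for the double well potentials of \cite{Gua,GG,Dey}, and no others are needed. We set $\sigma=\int_{-1}^1\sqrt{W(s)/2}\,ds$. The \textit{$\ve$-Allen-Cahn width} of $\tilde\Pi$ and the \textit{phase transition spectrum} are
\[
\bL_\ve(\tilde\Pi)=\inf_{h\in\tilde\Pi}\sup_{x\in\tx}E_\ve(h(x)),\qquad
c_\ve(p)=\inf_S\sup_{u\in S}E_\ve(u),
\]
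where $S$ runs over the compact subsets of $H^1(M)\setminus\{0\}$ with $S=-S$ and $\Ind_{\bbz_2}(S)\geq p+1$. If $h\in\tilde\Pi$ and $S=h(\tx)$, then $\lambda_S$ pulls back to $\lambda_{\tx}$. Hence
\begin{equation}\label{c and L}
\Ind_{\bbz_2}(\tx)\geq p+1\quad\Longrightarrow\quad c_\ve(p)\leq\bL_\ve(\tilde\Pi).
\end{equation}

\subsection{The heat semigroup and the error function}
For $t>0$ the heat kernel of $M$ is smooth, positive and has integral one. In particular $e^{t\Delta}:L^1(M)\to C^1(M)$ is a bounded operator. Moreover $e^{t\Delta}f\to f$ in $L^1(M)$ as $t\to0$. We have $|e^{t\Delta}\vp_\Om|<1$ everywhere unless $\Om$ is $\emptyset$ or $M$, in which case $e^{t\Delta}\vp_\Om$ is the constant $-1$ or $1$.

We define
\begin{equation}\label{def N}
N(s)=\sqrt{\frac2\pi}\int_0^s\exp(-r^2/2)\,dr,\qquad\rho(s)=\frac{1-|N(s)|}{2N'(0)}.
\end{equation}
Then $N:\bbr\to(-1,1)$ is an odd diffeomorphism with $N''(s)=-sN'(s)$ and $0<N'\leq N'(0)$. The function $\rho$ is even, continuous and positive. Integrating by parts,
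\[
\int_0^\infty(1-N)=\int_0^\infty sN'(s)\,ds=-\int_0^\infty N''=N'(0),\qquad\text{so that}\qquad\int_\bbr\rho=1.
\]

\section{Proof of the width inequality}

\subsection{Smoothing of a Caccioppoli set by the heat flow}
In this subsection $\Om\in\cm$ is different from $\emptyset$ and $M$. We consider the following smooth functions on $M\times(0,\infty)$:
\[
v(\cdot,t)=e^{t\Delta}\vp_\Om,\qquad z=N^{-1}(v).
\]

\begin{lem}[\cite{BL}]\label{lem grad}
For all $t>0$, we have $|\nabla z(\cdot,t)|^2\leq\ka+\frac1{2t}$.
\end{lem}

\begin{proof}
Since $N''(s)=-sN'(s)$, the heat equation for $v=N(z)$ becomes $\partial_tz=\Delta z-zw$, where $w=|\nabla z|^2$. By the Bochner formula,
\begin{align*}
\partial_tw&=\Delta w-2|\nabla^2z|^2-2\Ric(\nabla z,\nabla z)-2w^2-2z\langle\nabla z,\nabla w\rangle\\
&\leq\Delta w-2z\langle\nabla z,\nabla w\rangle-2w(w-\ka).
\end{align*}
Fix $0<t_0<t_1$ and consider $Q=(t-t_0)(w-\ka)$ on $M\times[t_0,t_1]$. Suppose its maximum is positive. At a maximum point we have $t>t_0$, $w>\ka$, $\nabla w=0$ and $\Delta w\leq0$, and therefore
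\[
0\leq\partial_tQ\leq(w-\ka)\big(1-2(t-t_0)w\big).
\]
So $Q\leq(t-t_0)w\leq1/2$ at that point. In either case $Q\leq1/2$ on $M\times[t_0,t_1]$. The lemma follows by letting $t_0\to0$.
\end{proof}

\begin{lem}[\cite{Led,DM}]\label{lem L1}
For all $t>0$,
\[
\int_M|v(\cdot,t)-\vp_\Om|\leq2N'(0)\sqrt{2t(1+2\ka t)}\;P(\Om).
\]
\end{lem}

\begin{proof}
As $|v|\leq1$ and $\vp_\Om=\pm1$, we have $|v-\vp_\Om|=1-\vp_\Om v$. Using $\int_M\Delta v=0$, then \eqref{def per}, and then Lemma \ref{lem grad} with $\nabla v=N'(z)\nabla z$, we obtain
\[
\frac{d}{dt}\int_M|v-\vp_\Om|=-2\int_\Om\Delta v\leq2P(\Om)\max_M|\nabla v|\leq2N'(0)P(\Om)\,\frac{\sqrt{1+2\ka t}}{\sqrt{2t}}.
\]
The integral $\int_M|v-\vp_\Om|$ tends to zero as $t\to0$, and $\int_0^t(2s)^{-1/2}ds=\sqrt{2t}$. Integrating in time gives the claim.
\end{proof}

From now on $\ve>0$ satisfies $\ka\ve^2<1$, and we evaluate at the time
\[
t_\ve=\frac{\ve^2}{2(1-\ka\ve^2)},\qquad\text{for which}\qquad\ka+\frac1{2t_\ve}=\frac1{\ve^2},\qquad\sqrt{2t_\ve(1+2\ka t_\ve)}=\frac{\ve}{1-\ka\ve^2}.
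\]
Since $2N'(0)\rho(z)=1-|v|\leq|v-\vp_\Om|$, the two lemmas show that at time $t_\ve$,
\begin{equation}\label{two estimates}
|\nabla z|\leq\frac1\ve,\qquad\frac1\ve\int_M\rho(z)\leq\frac{P(\Om)}{1-\ka\ve^2}.
\end{equation}

\subsection{Construction of the recovery map}
Fix $\eta>0$. We choose a smooth, odd function $q:\bbr\to[-1,1]$, equal to $1$ near $+\infty$, such that
\begin{equation}\label{def m}
m:=\int_\bbr e\leq2\sigma+\eta,\qquad\text{where}\quad e=\tfrac12(q')^2+W(q).
\end{equation}
This is the usual truncated profile. Indeed, the solution of $q_0'=\sqrt{2W(q_0)}$, $q_0(0)=0$ is odd, increases from $-1$ to $1$, and has energy $\int_{-1}^1\sqrt{2W}=2\sigma$. Let $\zeta:\bbr\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $b>0$, let $q$ be the odd function given by $q(s)=q_0(s)+\zeta(s-b)(1-q_0(s))$ for $s\geq0$. As $b\to\infty$, both $1-q$ and $q'$ tend to zero uniformly on $[b,b+1]$. So \eqref{def m} holds when $b$ is large.

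The function $\psi=q\circ N^{-1}$ equals $\pm1$ near $\pm1$, so it extends to a smooth, odd function on $[-1,1]$. For every $\Om\in\cm$ we define
\[
R_\ve(\Om)=\psi\big(e^{t_\ve\Delta}\vp_\Om\big).
\]

\begin{pro}\label{pro recovery}
The maps $R_\ve:\cm\to H^1(M)$ have the following properties.
\begin{itemize}
\item[(i)] $R_\ve(M\setminus\Om)=-R_\ve(\Om)$.
\item[(ii)] $R_\ve$ is continuous with respect to the metric $\vol(\Om\triangle\Om')$.
\item[(iii)] If $\ve_j\to0$, $\vol(\Om_j\triangle\Om)\to0$ and $P(\Om_j)\to P(\Om)$, then
\[
\limsup_{j\to\infty}E_{\ve_j}\big(R_{\ve_j}(\Om_j)\big)\leq m\,P(\Om).
\]
\end{itemize}
\end{pro}

\begin{proof}
Item (i) holds because $\vp_{M\setminus\Om}=-\vp_\Om$ and $\psi$ is odd. Item (ii) holds because $e^{t_\ve\Delta}:L^1(M)\to C^1(M)$ is bounded and $\psi$ is smooth.

We prove (iii). The constants $R_\ve(\emptyset)=-1$ and $R_\ve(M)=1$ have zero energy, so we may assume that no $\Om_j$ is $\emptyset$ or $M$. Let
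\[
v_j=e^{t_{\ve_j}\Delta}\vp_{\Om_j},\qquad z_j=N^{-1}(v_j),\qquad u_j=R_{\ve_j}(\Om_j)=q(z_j).
\]
Since $e$ has compact support and $\rho$ is continuous and positive, there is a constant $A$ with $e\leq A\rho$ on $\bbr$. Define
\[
G(s)=\int_0^s(A\rho-e).
\]
This function is $C^1$, odd and non-decreasing, and $G(+\infty)=(A-m)/2\geq0$. The bound $|\nabla z_j|\leq1/\ve_j$ in \eqref{two estimates} gives, at every point of $M$,
\[
\frac{\ve_j}2|\nabla u_j|^2+\frac{W(u_j)}{\ve_j}\leq\frac{e(z_j)}{\ve_j},\qquad
|\nabla(G\circ z_j)|\leq\frac{A\rho(z_j)-e(z_j)}{\ve_j}.
\]
We add these inequalities, integrate, and use the second bound in \eqref{two estimates}:
\begin{equation}\label{key}
E_{\ve_j}(u_j)+\int_M|\nabla(G\circ z_j)|\leq\frac{A\,P(\Om_j)}{1-\ka\ve_j^2}.
\end{equation}

By Lemma \ref{lem L1}, $\|v_j-\vp_{\Om_j}\|_{L^1}\to0$, and hence $v_j\to\vp_\Om$ in $L^1(M)$. The function $G\circ N^{-1}$ extends continuously to $[-1,1]$, with values $\pm(A-m)/2$ at $\pm1$. Therefore $G\circ z_j$ converges to $\frac{A-m}{2}\vp_\Om$ in measure and, being uniformly bounded, in $L^1(M)$. For every smooth vector field $Y$ with $|Y|\leq1$ it follows that
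\[
(A-m)\int_\Om\dv Y=\lim_{j\to\infty}\int_M(G\circ z_j)\dv Y\leq\liminf_{j\to\infty}\int_M|\nabla(G\circ z_j)|.
\]
By \eqref{def per}, the right hand side is at least $(A-m)P(\Om)$. Since $P(\Om_j)\to P(\Om)$, we conclude from \eqref{key} that
\[
\limsup_{j\to\infty}E_{\ve_j}(u_j)\leq A\,P(\Om)-(A-m)P(\Om)=m\,P(\Om).\qedhere
\]
\end{proof}

\subsection{The sweepout by functions and proof of Theorem \ref{thm main}}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\Phi\in\Pi$, let $\tilde\Phi$ be a lift as in \eqref{lift}, and set
\[
h_\ve=R_\ve\circ\tilde\Phi:\tx\to H^1(M).
\]
By \eqref{F metric} and Proposition \ref{pro recovery} (i), (ii), the map $h_\ve$ is continuous and $h_\ve\circ T=-h_\ve$.

Choose $\ve_j\to0$ and $x_j\in\tx$ such that $E_{\ve_j}(h_{\ve_j}(x_j))$ tends to $\limsup_{\ve\to0^+}\sup_{\tx}E_\ve\circ h_\ve$. As $\tx$ is compact, we may assume that $x_j\to x_\infty$. By \eqref{F metric}, Proposition \ref{pro recovery} (iii) applies to $\Om_j=\tilde\Phi(x_j)$ and $\Om=\tilde\Phi(x_\infty)$. Thus
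\begin{equation}\label{energy bound}
\limsup_{\ve\to0^+}\,\sup_{x\in\tx}E_\ve(h_\ve(x))\leq m\,P(\tilde\Phi(x_\infty))\leq(2\sigma+\eta)\sup_{x\in X}\bM(\Phi(x))<\infty.
\end{equation}
On the other hand, $E_\ve(0)=W(0)\vol(M)/\ve\to\infty$. So for small $\ve$ the map $h_\ve$ omits the zero function, which means that $h_\ve\in\tilde\Pi$. Now \eqref{energy bound} gives
\[
\limsup_{\ve\to0^+}\bL_\ve(\tilde\Pi)\leq(2\sigma+\eta)\sup_{x\in X}\bM(\Phi(x)).
\]
Letting $\eta\to0$ and taking the infimum over $\Phi\in\Pi$, we obtain \eqref{width ineq}.

If $\Ind_{\bbz_2}(\tx)\geq p+1$, then \eqref{c and L} and \eqref{width ineq} yield $\limsup_{\ve\to0^+}c_\ve(p)\leq2\sigma\bL_{AP}(\Pi)$. By \eqref{def omega}, the infimum over all such covers gives \eqref{spec ineq}.
\end{proof}

\begin{rmk}
The proof of \eqref{energy bound} uses nothing about $\tx$ except compactness. Also, $R_\ve$ commutes with the isometries of $M$. Hence sweepouts by sets which are invariant under a group of isometries, as in \cite{CGM}, are sent to sweepouts by invariant functions.
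\end{rmk}

\begin{thebibliography}{MN21}

\bibitem[Alm65]{Alm} F. Almgren, \textit{The theory of varifolds}, mimeographed notes, Princeton, 1965.

\bibitem[Bam20]{Bam} R. H. Bamler, \textit{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[BGL14]{BGL} D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and geometry of Markov diffusion operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem[BL96]{BL} D. Bakry and M. Ledoux, \textit{L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem[CGM26]{CGM} R. Caju, P. Gaspar and J. Marx-Kuo, \textit{Equivariant Allen-Cahn solutions and the existence of cohomogeneity 2 minimal surfaces}, arXiv:2607.21789.

\bibitem[CM23]{CM} O. Chodosh and C. Mantoulidis, \textit{The $p$-widths of a surface}, Publ. Math. IH\'ES \textbf{137} (2023), 245--342.

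\bibitem[Dey22]{Dey} A. Dey, \textit{A comparison of the Almgren-Pitts and the Allen-Cahn min-max theory}, Geom. Funct. Anal. \textbf{32} (2022), 980--1040; arXiv:2004.05120.

\bibitem[DM21]{DM} N. De Ponti and A. Mondino, \textit{Sharp Cheeger-Buser type inequalities in $\mathsf{RCD}(K,\infty)$ spaces}, J. Geom. Anal. \textbf{31} (2021), 2416--2438.

\bibitem[GG18]{GG} P. Gaspar and M. A. M. Guaraco, \textit{The Allen-Cahn equation on closed manifolds}, Calc. Var. Partial Differential Equations \textbf{57} (2018), no. 101.

\bibitem[Gua18]{Gua} M. A. M. Guaraco, \textit{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 91--133.

\bibitem[Ilm93]{Ilm} T. Ilmanen, \textit{Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. \textbf{38} (1993), 417--461.

\bibitem[Led94]{Led} M. Ledoux, \textit{A simple analytic proof of an inequality by P. Buser}, Proc. Amer. Math. Soc. \textbf{121} (1994), 951--959.

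\bibitem[LM89]{LM} S. Luckhaus and L. Modica, \textit{The Gibbs-Thompson relation within the gradient theory of phase transitions}, Arch. Rational Mech. Anal. \textbf{107} (1989), 71--83.

\bibitem[MM77]{MM} L. Modica and S. Mortola, \textit{Un esempio di $\Gamma$-convergenza}, Boll. Un. Mat. Ital. B \textbf{14} (1977), 285--299.

\bibitem[MN16]{MN16} F. C. Marques and A. Neves, \textit{Morse index and multiplicity of min-max minimal hypersurfaces}, Camb. J. Math. \textbf{4} (2016), 463--511.

\bibitem[MN17]{MN17} F. C. Marques and A. Neves, \textit{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. \textbf{209} (2017), 577--616.

\bibitem[MN21]{MN21} F. C. Marques and A. Neves, \textit{Morse index of multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math. \textbf{378} (2021), 107527.

\bibitem[Mod87]{Mod} L. Modica, \textit{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

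\bibitem[Pit81]{Pitts} J. T. Pitts, \textit{Existence and regularity of minimal surfaces on Riemannian manifolds}, Math. Notes 27, Princeton University Press, 1981.

\bibitem[Son23]{Song} A. Song, \textit{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. \textbf{197} (2023), 859--895.

\bibitem[SS81]{SS} R. Schoen and L. Simon, \textit{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem[Tal26]{Tal} T. Talipov, \textit{Equivalence of Almgren-Pitts and phase-transition half-volume spectra}, arXiv:2604.01091.

\end{thebibliography}

\end{document}
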